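\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Every Parseval wavelet is a limit of smooth\\ Parseval wavelets with rapid decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every real expansive dilation of $\R^n$, every Parseval wavelet is shown to be an $L^2$ limit of band-limited Schwartz Parseval wavelets with the same number of generators. This applies in particular to all wavelet sets and all non-MRA orthonormal wavelets. The proof also determines the closure of the set of tight frame wavelets. For dilation by 2 on the line, approximation by compactly supported $C^r$ Parseval wavelets is possible exactly when the multiplicity function is at most 1.
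\end{abstract}

\noindent AMS Subject Classification Primary 42C40; Secondary 42C15, 37A20, 46L10

\section{Introduction}
Wavelets exist in great variety, but those that are useful in analysis are smooth and decay rapidly. It is natural to ask how much of the variety survives these two demands. We study this question for an arbitrary real $n\times n$ matrix $A$ that is expansive, meaning that all its eigenvalues have modulus greater than 1. Write $b=|\det A|$.

\begin{definition}
Let $\Psi=(\psi^1,\dots,\psi^L)\in L^2(\R^n,\mathbb C^L)$, and put $\psi^l_{j,k}(x)=b^{j/2}\psi^l(A^jx-k)$ for $j\in\Z$, $k\in\Z^n$. Then $\Psi$ is a \emph{tight frame wavelet} with bound $c>0$ if
$$\sum_{l,j,k}|\langle\varphi,\psi^l_{j,k}\rangle|^2=c\|\varphi\|^2\qquad\text{for all }\varphi\in L^2(\R^n).$$
It is a \emph{Parseval wavelet} if $c=1$, and an \emph{orthonormal wavelet} if the $\psi^l_{j,k}$ form an orthonormal basis.
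\end{definition}

For orthonormal wavelets a great deal is lost. Consider the classical case $n=L=1$, $A=2$. Meyer's wavelets are band-limited Schwartz functions, and Daubechies' wavelets are $C^r$ with compact support (see \cite{Da}). Both come from a multiresolution analysis (MRA). By theorems of Lemari\'e-Rieusset \cite{Le} and Auscher \cite{Au}, so does every orthonormal wavelet with mild smoothness and decay. Journ\'e's wavelet, whose Fourier transform is the characteristic function of $\pm[\frac27,\frac12]\cup\pm[2,\frac{16}7]$, has no MRA and is not even a limit of such wavelets.

Baggett, Jorgensen, Merrill and Packer \cite{BJMP} found that Parseval wavelets behave differently. They built a $C^r$ Parseval wavelet with $C^\infty$ Fourier transform that has the multiplicity function of Journ\'e's wavelet. Their example is one of several efforts to smooth wavelets whose Fourier transform is the characteristic function of a set, called a wavelet set. Particular families on the line were treated by Hern\'andez, Wang and Weiss \cite{HWW} and by B. Han \cite{Ha}, and examples in the plane by Merrill \cite{Me}. Benedetto and King \cite{BK} showed that smoothing by convolution can leave a persistent gap between the frame bounds. King \cite{Ki} showed that natural extensions of Han's method fail in higher dimensions, although spherical shells can be smoothed.

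Our main goal is to show that the phenomenon found in \cite{BJMP} is completely general. We use the following strong notion of smoothness and decay.

\begin{definition}
$\Psi$ is \emph{regular} if $\widehat\Psi$ is $C^\infty$ with compact support in $\R^n\setminus\{0\}$, and $|\Psi(x)|=O(e^{-|x|^a})$ for every $a<1$.
\end{definition}

We prove in Theorem \ref{main} that, \emph{for all $n$, $A$ and $L$, the regular Parseval wavelets are dense in the set of all Parseval wavelets}. Nothing is assumed about the wavelet to be approximated. The dilation, the lattice and the number of generators stay fixed, and the approximating frames are exactly tight. The decay cannot be improved to $a=1$. Indeed, we prove in Theorem \ref{compact} that in the classical case \emph{a Parseval wavelet is a limit of exponentially decaying Parseval wavelets, or of compactly supported $C^r$ ones, if and only if its multiplicity function is at most 1}. Up to an arbitrarily small error, then, wavelets of Daubechies' kind require a multiresolution structure with one scaling function, while Parseval wavelets of Meyer's kind require nothing.

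Exact tightness is the difficulty. Frame wavelets with unrestricted bounds are dense in $L^2$ \cite{Bo1}, and so are nearly tight ones \cite{HL}. Answering a question of D. Han and Larson, Bownik \cite{Bo2} showed that tight frame wavelets are not dense. He gave a necessary condition and a sufficient condition for membership in their closure, and identified the closure when $\Z^n\cap(A^T)^j\Z^n=\{0\}$ for all $j\ne0$ (see also \cite{BR2}). Theorem \ref{main} identifies it for every expansive dilation, including dilation by 2.

We use the Fourier transform
$$\widehat\varphi(\xi)=\int_{\R^n}\varphi(x)e^{-2\pi ix\cdot\xi}\,dx,$$
and limits of functions are taken in $L^2$ unless stated otherwise. Section 2 reviews the equations satisfied by tight frame wavelets and attaches a rank to them. Section 3 determines what the classical filter construction can approximate. In Section 4 we remove the high frequencies from an arbitrary solution of the equations, and in Section 5 we prove the main theorem. The last two sections do not depend on Section 3.

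\section{Kernels and multiplicity functions}
Let $B=A^T$ and $\Gamma_j=B^{-j}\Z^n$, and let $D$ be the closed unit ball. Let $G$ be the span over $\Q$ of all the $\Gamma_j$. The maps $\xi\mapsto B^j\xi+\alpha$, with $j\in\Z$ and $\alpha\in G$, form a countable solvable group $\mathcal G$. A point is \emph{generic} if only the identity of $\mathcal G$ fixes it. Almost every point is generic. We take all functions to be Borel, and discard $\mathcal G$-invariant null sets without comment.

For $f\in L^2(\R^n,\mathbb C^L)$ and $\xi-\eta\in G$, define
$$Q_j(\xi,\eta)=\chi_{\Gamma_j}(\xi-\eta)\,\langle f(B^j\xi),f(B^j\eta)\rangle,\qquad P_i=\sum_{j\ge i}Q_j,$$
and let $\kappa_f(\xi)=\sum_{j\in\Z}|f(B^j\xi)|^2$. We write $\mathcal Q$ for the set of $f$ such that
\begin{equation}\label{off}
\sum_{j\in\Z}Q_j(\xi,\xi+\alpha)=0\quad\text{a.e., for every }\alpha\in G\setminus\{0\}.
\end{equation}
For fixed $\alpha\neq0$, the integers $j$ with $\alpha\in\Gamma_j$ are bounded below, and the $j$th term has $L^1$ norm at most $b^{-j}\|f\|^2$. Thus the left side of (\ref{off}) is a continuous quadratic map from $L^2$ to $L^1$, and $\mathcal Q$ is closed. The following characterization is due, for real dilations, to Chui, Czaja, Maggioni and Weiss \cite{CCMW}.

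\begin{theorem}\label{char}
$\Psi$ is a tight frame wavelet with bound $c$ if and only if $f=\widehat\Psi$ belongs to $\mathcal Q$ and $\kappa_f=c$ a.e.
\end{theorem}

Two simple operations preserve $\mathcal Q$.
\begin{enumerate}
\item[(a)] We may multiply $f$ by $\chi_\Omega$, where $B\Omega=\Omega$.
\item[(b)] If $\delta<\frac12$ and $f$ vanishes on $k+\delta D$ for all $k\in\Z^n\setminus\{0\}$, we may change $f$ at will on $\delta D$. This affects no $Q_j(\xi,\eta)$ with $\xi\ne\eta$.
\end{enumerate}

We will measure kernels by their Murray--von Neumann dimension. The measurable kernels $T(\xi,\eta)$, $\xi-\eta\in G$, that define uniformly bounded operators on the spaces $\ell^2(\xi+G)$ form the von Neumann algebra $\mathcal M=L^\infty(\R^n)\rtimes G$ (see \cite{FM}). It has the faithful normal semifinite trace $\tau(T)=\int T(\xi,\xi)\,d\xi$, and the elements of $L^1(\mathcal M,\tau)$ are determined by their kernels. For positive $T\in L^1(\mathcal M,\tau)$, let $\rk T$ be the trace of the support projection of $T$. The support of a sum of positive elements is the supremum of their supports, so
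\begin{equation}\label{sub}
\sup_i\rk T_i\le\rk\Big(\sum_iT_i\Big)\le\sum_i\rk T_i .
\end{equation}
Say that $T$ is \emph{carried} by $E$ if $T(\xi,\eta)=0$ whenever $\xi-\eta\notin E$. For a coset $x$ of a lattice $\Lambda\subset G$, let $T[x]$ be the matrix $(T(\xi,\eta))_{\xi,\eta\in x}$. If $T$ is carried by $\Lambda$, it is the direct sum of these blocks, and hence
\begin{equation}\label{block}
\rk T=\int_{\R^n/\Lambda}\rank T[x]\,dx .
\end{equation}
Here the quotient has the Lebesgue measure of a fundamental domain.

The kernel $Q_j$ is carried by $\Gamma_j$, its blocks are positive of rank at most $L$, and its trace is $b^{-j}\|f\|^2$. Thus $Q_j$ and $P_i$ are positive elements of $L^1(\mathcal M,\tau)$, and
\begin{equation}\label{rank}
\rk Q_j\le Lb^{-j},\qquad \rk P_i\le \frac{Lb^{1-i}}{b-1}.
\end{equation}
Eq.(\ref{off}) adds the following information:
\begin{equation}\label{carry}
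\text{if }f\in\mathcal Q,\text{ then }P_i\text{ is carried by }\bigcup_{j<i}\Gamma_j .
\end{equation}

Suppose for a moment that $A$ has integer entries and $\Psi$ is a Parseval wavelet. The closed span $V_0$ of $\{\psi^l_{j,k}\}_{j<0}$ is then invariant under integer translations (see \cite{BR1,BR2}). Its \emph{multiplicity function} is
$$m(x)=\dim\operatorname{span}\big\{(\widehat{\psi^l}(B^j(x+k)))_{k\in\Z^n}:j\ge1,\ 1\le l\le L\big\}=\rank P_1[x].$$
By (\ref{carry}), $P_1$ is carried by $\Z^n$, so (\ref{block}) and (\ref{rank}) give
\begin{equation}\label{mult}
\int_{\R^n/\Z^n}m(x)\,dx\le\frac L{b-1}.
\end{equation}
(By \cite{BR1}, finiteness of $m$ makes $V_0$ the core space of a generalized multiresolution analysis in the sense of \cite{BMM}. We will need only the inequality.) In the classical case, an orthonormal wavelet has an MRA exactly when $m\equiv1$, while Journ\'e's wavelet has $m=2$ on $[-\frac17,\frac17)$.

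\section{What filter constructions can approximate}
In this section $n=L=1$ and $A=2$. A \emph{filter} is a function $h$ on $\mathbb T=\R/\Z$ with $|h(y)|^2+|h(y+\frac12)|^2=1$. When the product converges, we put
$$\phi_h(\xi)=\prod_{j\ge1}h(2^{-j}\xi),\qquad f_h(2\xi)=e^{2\pi i\xi}\,\overline{h(\xi+\tfrac12)}\,\phi_h(\xi).$$
Lawton's theorem \cite{La} says that if the filter $h$ is a trigonometric polynomial with $h(0)=1$, then $f_h$ is the Fourier transform of a compactly supported Parseval wavelet. We will need to approximate smooth filters by polynomial ones.

\begin{lemma}\label{poly}
Let $h$ be a $C^\infty$ filter, $E\subset\mathbb T$ a finite set, and $N\ge1$. Then $h$ is a limit in $C^N$ of polynomial filters whose derivatives of orders $0,\dots,N$ agree with those of $h$ on $E$.
\end{lemma}

\begin{proof}
Writing $\sqrt2\,h(y)=u_0(2y)+e^{2\pi iy}u_1(2y)$ identifies filters with loops $u=(u_0,u_1)$ in $S^3=SU(2)$. By \cite[Proposition 3.5.3]{PS}, there are polynomial loops $p_\nu\to u$ in $C^\infty$. Consider the loops
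$$X(z)=\begin{pmatrix}0&cz^l\\-\bar cz^{-l}&0\end{pmatrix},\qquad |z|=1,\ c\in\mathbb C,\ l\in\Z,$$
and their conjugates by constants. They span the $\mathfrak{su}(2)$-valued trigonometric polynomials, and each $e^{sX}$, $s\in\R$, is a polynomial loop. Take the $N$-jets on $2E$ of a product $\gamma_s=e^{s_1X_1}\cdots e^{s_MX_M}$. For suitable $X_i$, this gives a map from $\R^M$ to the Lie group of such jets which is a submersion at $s=0$. So there are $s_\nu\to0$ for which $\gamma_{s_\nu}$ and $p_\nu^{-1}u$ have the same jets. The loops $p_\nu\gamma_{s_\nu}$ give the required filters.
\end{proof}

Approximating a filter does not by itself approximate the wavelet, because $\phi_h$ can gain mass at high frequencies. We prevent this by deliberately building into the filter the cycle $\{\frac13,\frac23\}$, which is familiar from Cohen's work \cite{Co} as an obstruction to orthonormality.

\begin{theorem}\label{compact}
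Let $\psi$ be a Parseval wavelet for dilation by 2 in $L^2(\R)$, and let $r\ge0$ be an integer. The following are equivalent:
\begin{enumerate}
\item $\psi$ is a limit of compactly supported $C^r$ Parseval wavelets;
\item $\psi$ is a limit of Parseval wavelets each of which decays exponentially;
\item the multiplicity function of $\psi$ satisfies $m\le1$ a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). That (2) implies (3) follows from analyticity, in the spirit of \cite{Le,BR1}. For an exponentially decaying Parseval wavelet with Fourier transform $f$, the $2\times2$ minors of $(f(2^j(x+k)))_{j\ge1,k\in\Z}$ are real analytic in $x$. If one of them were not identically zero, we would have $m\ge2$ a.e., contrary to (\ref{mult}). So they all vanish, and this property passes to limits.

Now assume (3), and let $f=\widehat\psi$. We first find a measurable filter (compare \cite{PSWX}). There is $\phi\in L^2$, with $|\phi|\le1$, such that $P_1(\xi,\eta)=\chi_\Z(\xi-\eta)\phi(\xi)\overline{\phi(\eta)}$. For $\xi-\eta\in\frac12\Z$, the identity $P_1=P_2+Q_1$ reads
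$$\chi_\Z(\xi-\eta)\phi(\xi)\overline{\phi(\eta)}=\phi(2\xi)\overline{\phi(2\eta)}+f(2\xi)\overline{f(2\eta)}.$$
On each coset $y+\frac12\Z$, the vectors $(\phi(2\xi),f(2\xi))$ therefore have the same Gram matrix as the vectors $(\phi(\xi),0)$, $\xi\in y+\Z$, and $(0,\phi(\xi))$, $\xi\in y+\frac12+\Z$. The two families differ by a unitary $2\times2$ matrix. Its entries give a filter $h$ and a unimodular function $\mu$ on $\mathbb T$ with
$$\phi(2\xi)=h(\xi)\phi(\xi),\qquad f(2\xi)=\mu(2\xi)e^{2\pi i\xi}\,\overline{h(\xi+\tfrac12)}\,\phi(\xi).$$

\emph{Inserting the cycle.} Let $J=[.24,.41]\cup[.59,.71]\subset\mathbb T$. Then $J$ is disjoint from $J+\frac12$, and $J\subset2J$. Let $\beta:2J\to J$ be the inverse of doubling. The sets $\beta^tJ$ shrink to $\{\pm\frac13\}$. Fix $\delta<.01$, and put $N_\delta=[-\delta,\delta]$ and $I=\pm[\frac1{10},\frac15]$. Let $\Sigma$ be the set of points whose forward orbit under doubling misses the interior of $\frac12+N_{\delta/2}$. This set is compact, is null by ergodicity, and contains $\pm\frac16$.

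Choose a finite union of closed intervals $U_0\subset J$, with $|U_0|\le2\delta$, that contains $\frac14+N_{\delta/2}$ and a neighborhood of $(\Sigma\cap I)+\frac12$. Let $U=\bigcup_{t\ge0}\beta^tU_0$. Since $U_0$ is a neighborhood of $\pm\frac13$, the set $U$ is again a finite union of closed intervals. Moreover
$$|U|\le4\delta,\qquad U\cup(\tfrac12+N_\delta)\subset2U.$$
Define a filter $h_1$ by changing $h$ on the set $M=(N_\delta\cup U)+\{0,\frac12\}$ as follows. Put $h_1=1$ on $N_{\delta/2}\cup U$, and $h_1(y)=\phi(2y)$ for $\delta/2<|y|\le\delta$. For $y\in N_\delta\cup U$, put $h_1(y+\frac12)=(1-|h_1(y)|^2)^{1/2}$.

Let $|\xi|>\delta$, and consider the numbers $y=2^{-j}\xi$ with $j\ge1$ and $|y|>\delta$. If none lies in $M$ modulo 1, then $\phi_{h_1}(\xi)=\phi(\xi)$. Otherwise take the one of least modulus that does. It cannot lie in $N_\delta$ or $2U$ modulo 1, since then $y/2$ would be a smaller one. So it lies in $U+\frac12$, and $\phi_{h_1}(\xi)=0$. Since $U+\frac12$ is bounded away from $0$, the second alternative occurs on a set of measure $O(\delta)$ in any bounded interval. By dominated convergence, $\phi_{h_1}\to\phi$ and $\mu f_{h_1}\to f$ as $\delta\to0$. From now on $\delta$ is fixed.

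\emph{A decay estimate.} Let $O$ be the interior of $(N_{\delta/2}\cup U)+\frac12$, and $E=\{0,\pm\frac13\}$. We claim that a forward orbit which misses $O$ starts in $E$. Such an orbit lies in $\Sigma$, so it misses $I$, and hence all of $[-\frac15,\frac15]\setminus\{0\}$. If it contains $0$, it starts there, since $\frac12\in O$. If not, it stays in $(\frac15,\frac45)$, so it also misses $[\frac25,\frac35]$. It then alternates between $(\frac15,\frac25)$ and $(\frac35,\frac45)$, and so starts at $\pm\frac13$.

By compactness, and since small distances to $E$ double at each step, there is $c$ such that every $y\notin E$ enters $O$ within $c-\log_2\dist(y,E)$ steps. Let $N=r+2$, and suppose that a filter $p$ satisfies
\begin{equation}\label{small}
|p(y)|\le\big(2^{-c-1}\dist(2y,E)\big)^N\qquad(y\in O).
\end{equation}
If $y\in O$ next returns to $O$ after $t\le\infty$ steps, then $|p(y)|\le2^{-Nt}$. For large $|\xi|$, some $2^{-j}\xi$ has modulus in $[\frac1{10},\frac15]$, and enters $O$ after a bounded number of doublings. Multiplying over the successive visits to $O$ gives
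\begin{equation}\label{decay}
|\phi_p(\xi)|\le c'(1+|\xi|)^{-N},
\end{equation}
where $c'$ does not depend on $p$.

\emph{Passing to polynomials.} The filter $h_1$ is a limit in measure of $C^\infty$ filters $h_2$ equal to 1 on $N_{\delta/2}\cup U$. To see this, approximate the $S^3$-valued function $(h_1(y),h_1(y+\frac12))$ on $[0,\frac12]$ by a step function, and join its values smoothly over short intervals. These filters vanish on $O$, so $f_{h_2}\to f_{h_1}$ by (\ref{decay}). Also $\mu$ is a limit in measure of functions $e^{ia}$, with $a$ a real trigonometric polynomial. It thus suffices to approximate $e^{ia}f_{h_2}$.

The equation $a(2y)=\vartheta(y)+\vartheta(y+\frac12)-\vartheta(2y)$ has a real trigonometric polynomial solution. Its coefficients are $\widehat\vartheta(0)=\widehat a(0)$ and $\widehat\vartheta(l)=-\sum_{j\ge0}2^j\widehat a(2^jl)$ for $l\neq0$. The filter $h_3(y)=e^{i\vartheta(2y)-i\vartheta(y)}h_2(y)$ then satisfies $e^{ia}f_{h_2}=e^{i\vartheta(0)}f_{h_3}$. Apply Lemma \ref{poly} to $h_3$ and the set $E+\{0,\frac12\}$. The resulting polynomial filters $p_\nu$ have $p_\nu(0)=1$, and by Taylor's theorem they eventually satisfy (\ref{small}). Now $f_{p_\nu}\to f_{h_3}$ pointwise, and hence in $L^2$ by (\ref{decay}). By Lawton's theorem and (\ref{decay}), these are Fourier transforms of compactly supported $C^r$ Parseval wavelets.
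\end{proof}

\section{Removing the high frequencies}
We return to general $n$, $A$ and $L$. Since $B$ is expansive, there are $c>0$ and $\rho>1$ with $B^jD\supset c\rho^jD$ for $j\ge0$. A coset of a fixed lattice therefore has $O(b^j)$ points in $B^jD$. Only $O(b^j\rho^{-j})$ of them lie on any one proper affine subspace, uniformly in the coset and the subspace. Indeed, some basis vector of the lattice is transverse to the subspace, and its multiples give about $\rho^j$ disjoint translates of these points inside $2B^jD$. In the same way, $O(r^{n-1})$ points of the coset lie on a proper affine subspace in $rD$, for $r\ge1$.

\begin{definition}
A set $Z\subset\R^n$ is \emph{thin} if, for almost every $\xi$, we have $B^j\xi\in Z$ for only finitely many $j\ge0$.
\end{definition}

By the Borel--Cantelli lemma, $Z$ is thin whenever
\begin{equation}\label{BC}
\sum_{j\ge0}b^{-j}|Z\cap B^jD|<\infty .
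\end{equation}
If $\{f\ne0\}$ is thin, operation (a) will remove the high frequencies of $f$. We first show that thinness is automatic unless a power of $B$ is rationally similar to an integer matrix. An earlier rigidity result of this kind is the theorem of Chui and Shi \cite{CS} that, for a dilation factor with no rational power, every orthonormal wavelet on the line has a wavelet set as its frequency support.

\begin{lemma}\label{irr}
If no power $B^d$, $d\ge1$, is a rational matrix, then $\{f\ne0\}$ is thin for every $f\in\mathcal Q$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $\xi$ with $f(B^j\xi)\ne0$ for infinitely many $j\ge0$. Then $BS=S$. Suppose that $|S\cap D|=2c_0>0$. Put $E=\bigcup_{i<0}\Gamma_i$. Let $U\subset S$ be a measurable set with $(U-U)\cap E\subset\{0\}$. By (\ref{carry}), the kernel $\chi_UP_0\chi_U$ is diagonal, and its diagonal is positive on $U$. So its rank is $|U|$, and (\ref{sub}) and (\ref{block}) give
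\begin{equation}\label{hall}
|U|\le L\sum_{j\ge0}|U/\Gamma_j|,
\end{equation}
where $U/\Gamma_j$ is the image of $U$ in $\R^n/\Gamma_j$. We will find a set that violates this inequality.

No $\Gamma_j$ with $j\ge0$ is covered by finitely many translates of $E$. To see this, fix $a\in\R^n$. Only $O(\log r)$ of the sets $a+\Gamma_i$, $i<0$, meet $rD\setminus\{a\}$. Since $B^{j-i}$ is not rational, each of them meets $\Gamma_j$ inside a proper affine subspace. Thus $a+E$ contains only $O(r^{n-1}\log r)$ points of $\Gamma_j\cap rD$.

Fix an integer $s\ge1$. We choose sets $F_j\subset\Gamma_j$, $0\le j<s$, with $s^2$ elements each. Given $F'=F_0+\dots+F_{j-1}$, pick the elements of $F_j$ one at a time so that their nonzero differences avoid $F'-F'+E$. The sum $F=F_0+\dots+F_{s-1}$ is then direct, $(F-F)\cap E=\{0\}$, and $F$ meets at most $\#F/s^2$ cosets of $\Gamma_j$ for each $j<s$.

Let $S_N=\{\xi\in B^ND:\xi+F\subset S\}$. Since $S$ is invariant and $B^{-N}F\to0$, continuity of translation gives $b^{-N}|S_N|\to2c_0$. Fix $N\geq0$ with $|S_N|\ge c_0b^N$ and $F-F\subset B^ND$. Summing the lattice point counts for the $\Gamma_i$ shows that $\#(E\cap3B^ND)\le c_1b^N$, where $c_1$ depends only on $B$.

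Say that distinct pairs $(\xi,a),(\xi',a')\in S_N\times F$ \emph{conflict} if $\xi+a-\xi'-a'\in E$. Each pair has at most $M=c_1b^N\#F$ conflicts. In a conflict, $\xi-\xi'$ belongs to a fixed finite set of nonzero vectors. Divide $\R^n$ into cubes whose diameter is less than the lengths of these vectors, and select each cube independently with probability $1/(2M)$. Let $U_0$ be the selected part of $S_N$. Let $U$ consist of the points $\xi+a$ for which $(\xi,a)$ lies in $U_0\times F$ and has no conflict there. Then (\ref{hall}) applies to $U$.

Put $\mu=\#F\,|S_N|/(2M)$, so that $\mu\ge c_0/(2c_1)$. Given that $\xi\in U_0$, the pair $(\xi,a)$ survives with probability at least $\frac12$, and distinct surviving pairs give distinct points. So the expected value of $|U|$ is at least $\mu/2$. For $j<s$, the expected value of $|U/\Gamma_j|$ is at most $\mu/s^2$. Therefore
$$\frac\mu2\le\frac{L\mu}s+L\sum_{j\ge s}b^{-j},$$
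which is false for large $s$.
\end{proof}

In the next three lemmas, some power of $B$ is rational, $C=B^d$ is the first such power, and $f\in\mathcal Q$. Put
$$K=\sum_{t\in\Z}Q_{dt},\qquad K^+=\sum_{t\ge0}Q_{dt}.$$

\begin{lemma}\label{finite}
For every lattice $\Lambda\subset\Q^n$, the function $m_\Lambda(x)=\rank K^+[x]$ is integrable on $\R^n/\Lambda$.
\end{lemma}

\begin{proof}
We first show that the vectors $v\in C^{-t}\Z^n\cap C^{t'}\Z^n$, for all $t,t'\ge0$, have a common denominator. Only primes $p$ that divide a denominator of $C$ can occur. Over a finite extension of $\Q_p$, split the space into the sums of the generalized eigenspaces of $C$ with $|\lambda|_p\le1$ and with $|\lambda|_p>1$. The nonnegative powers of $C$ are bounded on the first summand, and the nonpositive powers on the second. So both components of $v$ are $p$-adically bounded, as required.

Now let $\alpha\in\Gamma_i\cap\Gamma_j$, where $i<0\le j$. Write $j=dt+r$ and $r-i=dt'+r'$, with $0\le r,r'<d$. Then
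$$B^r\alpha\in C^{-t}\Z^n\cap C^{t'}(B^{r'}\Z^n\cap\Q^n).$$
The groups $B^{r'}\Z^n\cap\Q^n$ are finitely generated, so $B^r\alpha\in q^{-1}\Z^n$ for a fixed integer $q$. Let $H$ be the group generated by $\Lambda$ and the lattices $q^{-1}B^{-r}\Z^n$, $0\le r<d$. By (\ref{carry}), $P_0$ is carried by $H$.

Write $T^H$ for the kernel $\chi_H(\xi-\eta)T(\xi,\eta)$. Each $Q_j^H$ is positive, and $P_0=\sum_{j\ge0}Q_j^H$. By (\ref{sub}) and (\ref{rank}), $(K^+)^H$ has finite rank. It is carried by $H\cap\Q^n$, which is a lattice containing $\Lambda$ because $H$ is finitely generated. Each $K^+[x]$, $x\in\R^n/\Lambda$, is a submatrix of one of its blocks, so (\ref{block}) finishes the proof.
\end{proof}

\begin{lemma}\label{rat}
If the characteristic polynomial of $C$ does not have integer coefficients, then $Z=\{f\ne0\}$ is thin.
\end{lemma}

\begin{proof}
For $t\ge0$, let $I_t$ be the index of $\Lambda_t=\Z^n\cap C^{-t}\Z^n$ in $\Z^n$. Some eigenvalue of $C$ has $|\lambda|_p>1$ for some $p$-adic absolute value. Since $I_tC^t$ is an integer matrix, $I_t\ge|\lambda|_p^t$. Choose a positive integer $q$ with $qC$ integral, so that $\Lambda_t\supset q^t\Z^n$.

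For $x\in\R^n/\Z^n$, we have $Q_{dt}[x]\le K^+[x]$, and $Q_{dt}[x]$ is a direct sum over the cosets of $\Lambda_t$ in $x$. Hence $C^{-t}Z$ meets at most $m_{\Z^n}(x)$ of those cosets. It follows that $C^{-t}Z$ fills at most the fraction $\|m_{\Z^n}\|_1/I_t$ of any coordinate cube of side $q^t$. Take $t=\lfloor\epsilon j\rfloor$, with $\epsilon>0$ so small that $B^{j-dt}D\supset\sqrt n\,q^tD$ for large $j$. The cubes of a grid of side $q^t$ that meet $B^{j-dt}D$ then lie in $2B^{j-dt}D$, so
$$b^{-j}|Z\cap B^jD|=b^{dt-j}|C^{-t}Z\cap B^{j-dt}D|\le2^n|D|\,\|m_{\Z^n}\|_1\,|\lambda|_p^{-t}.$$
This gives (\ref{BC}).
\end{proof}

In the remaining case, which includes all integer dilations, the set $\{f\neq0\}$ need not be thin, as the Haar wavelet shows. We will stop each orbit at a late time, and replace its infinite tail by a finite one with the same inner products. The stopping times have to be chosen so that different tails do not interfere.

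\begin{lemma}\label{int}
If the characteristic polynomial of $C$ has integer coefficients, then $f$ is a limit of functions $g\in\mathcal Q$ for which $\kappa_g\le\kappa_f$ and $\{g\ne0\}$ is thin.
\end{lemma}

\begin{proof}
The lattice $\Lambda=\sum_{t=0}^{n-1}C^t\Z^n$ contains $\Z^n$ and satisfies $C\Lambda\subset\Lambda$. So $C$ induces an endomorphism $\sigma$ of the torus $X=\R^n/\Lambda$. It preserves measure, and it is ergodic since no eigenvalue of $C$ is a root of unity. Let $\pi:\R^n\to X$ be the quotient map, and define the \emph{merging time}
$$t(\xi,\eta)=\inf\{t\in\Z:\pi(C^t\xi)=\pi(C^t\eta)\}\in\Z\cup\{\pm\infty\}.$$
The two orbits in $X$ agree from this time on, and $Q_{dt}(\xi,\eta)=0$ before it. Note also that
\begin{equation}\label{split}
\sum_{j\in\Z}Q_j(\xi,\eta)=\sum_{r=0}^{d-1}K(B^r\xi,B^r\eta).
\end{equation}

\emph{Bounding the merging times.} We claim that
$$t_0(\xi)=\sup\{t(\xi,\eta):K(\xi,\eta)\ne0\}<\infty\quad\text{a.e.}$$
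(When $d=1$, the kernel $K$ is diagonal and $t_0=-\infty$.) If $\xi\ne\eta$ and $K(\xi,\eta)\ne0$, then by (\ref{off}) a second term on the right of (\ref{split}) is nonzero. So $\xi-\eta\in\Q^n\cap B^{-r}\Q^n$ for some $0<r<d$. As $B^r$ is not rational, this set spans a proper subspace $V_r$ of $\R^n$.

Let $Z$ be the set of $\xi$ such that $K(\xi,\eta)\ne0$ for some $\eta$ with $t(\xi,\eta)=1$. Fix $x\in X$, and consider the points $\eta\notin x$ with $\sigma\pi(\eta)=\sigma x$. The columns $(K(\xi,\eta))_{\xi\in x}$ equal the columns $(K^+(\xi,\eta))_{\xi\in x}$. Since $K^+$ is positive, they span a space of dimension at most $m_\Lambda(x)$. Each of them is supported in $\eta+\bigcup_rV_r$. Choosing a basis among them, we see that $Z\cap x$ is covered by at most $d\,m_\Lambda(x)$ proper affine subspaces. Counting points and integrating over $x$, we get $|Z\cap B^jD|=O(b^j\rho^{-j})$ from Lemma \ref{finite}. Thus $Z$ is thin. If $K(\xi,\eta)\ne0$ and $t(\xi,\eta)=t\in\Z$, then $C^{t-1}\xi\in Z$, and the claim follows.

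\emph{Finite tails.} Choose $M$ and a set $W\subset X$ of positive measure on which $m_\Lambda\le M$. We find an integer $R\geq1$ and measurable functions $g_0,\dots,g_{R-1}:\pi^{-1}W\to\mathbb C^L$ with
\begin{equation}\label{tail}
K^+(\xi,\eta)=\sum_{t=0}^{R-1}\chi_{\Gamma_{dt}}(\xi-\eta)\langle g_t(\xi),g_t(\eta)\rangle\qquad\text{whenever }\pi(\xi)=\pi(\eta)\in W.
\end{equation}
If $q\Lambda\subset\Z^n$, then all the groups $\Lambda\cap\Gamma_{dt}$, $t\ge0$, lie between $q\Lambda$ and $\Lambda$. So only finitely many groups occur, and we sort the times $t$ accordingly. For the times belonging to a group that occurs finitely often, put $g_t=f\circ C^t$. If $\Lambda'$ occurs infinitely often, the sum of the corresponding matrices $Q_{dt}[x]$, for $x\in W$, is positive, has rank at most $M$, and is carried by $\Lambda'$. By the Gram--Schmidt process it can be written as $\chi_{\Lambda'}(\xi-\eta)\sum_{i=1}^Mv_i(\xi)\overline{v_i(\eta)}$, with $v_i$ measurable. Put $g_t=(v_i,0,\dots,0)$ at the $i$th occurrence of $\Lambda'$ for $i\le M$, and $g_t=0$ at later occurrences. This gives (\ref{tail}).

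Now intersect $W$ with a small ball around a point of density $x$ for which $x,\sigma x,\dots,\sigma^{R-1}x$ are distinct. We may then assume that
\begin{equation}\label{inj}
(t,x)\mapsto\sigma^tx\ \text{ is one-to-one on }\{0,\dots,R-1\}\times W,
\end{equation}
and that the image $\Sigma$ of this map is not dense in $X$.

\emph{Stopping the orbits.} Let $Y\subset X$ be a closed ball disjoint from $\Sigma\cup\{0\}$. Define
$$\ell(\xi)=\min\{t\in\Z:\pi(C^t\xi)\in Y\},\qquad s(\xi)=\sup\{t<\ell(\xi):\pi(C^t\xi)\in W\}.$$
Thus $s$ is the time of the last visit to $W$ before the first visit to $Y$. Since $\pi(C^t\xi)\to0$ as $t\to-\infty$, and $\sigma$ is ergodic, $\ell$ is finite a.e. We have $s+R\le\ell$, because $Y$ misses $\Sigma$. As $Y$ shrinks to its center, $\ell$ increases to $\infty$ a.e. So does $s$, since almost every orbit visits $W$ infinitely often. Replacing $\xi$ by $C\xi$ lowers each of $\ell$, $s$ and $t_0$ by 1. We may therefore define $g$ by
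$$g(C^t\xi)=\begin{cases}f(C^t\xi)&t<s,\\ g_{t-s}(C^s\xi)&s\le t<s+R,\\ 0&t\ge s+R,\end{cases}\qquad\text{where }s=s(\xi).$$
The set $\{g\ne0\}$ is thin. We have $g=f$ on $\{s>0\}$, while by (\ref{tail})
$$\int_{\{s\le0\}}|g|^2\le b^{dR}\int_{\{s=0\}}K^+(\xi,\xi)\,d\xi .$$
The function $K^+(\xi,\xi)$ is integrable and $R$ does not depend on $Y$. So $g\to f$ as $Y$ shrinks.

Let $K'$ be the kernel $K$ formed from $g$, and let $\Omega'=\{s>t_0\}$. We claim that $K'(\xi,\eta)=K(\xi,\eta)$ for $\xi,\eta\in\Omega'$. Write $u=t(\xi,\eta)$, and assume by symmetry that $s(\xi)\le s(\eta)$.

If $u\le s(\xi)$, the two orbits merge before either one stops. Then $\ell(\xi)=\ell(\eta)$, and they have the same stopping time $s$. The terms of $K$ and $K'$ with $t<s$ agree. The remaining terms add up to $K^+(C^s\xi,C^s\eta)$ in both kernels, by (\ref{tail}).

If $u>s(\xi)$, then $u>t_0(\xi)$, so $K(\xi,\eta)=0$. Suppose that $K'(\xi,\eta)\ne0$. Then $u<s(\xi)+R$. So the orbits merge before either one reaches $Y$, and $\ell(\xi)=\ell(\eta)$. If $s(\eta)\ge u$, the orbit of $\xi$ would visit $W$ at the time $s(\eta)$, which lies strictly between $s(\xi)$ and $\ell(\xi)$. This is impossible, so
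$$s(\xi)\le s(\eta)<u<s(\xi)+R.$$
Apply (\ref{inj}) to the common point of the orbits at time $u$. It shows that $s(\xi)=s(\eta)$, and that the orbits already agree at that time. This contradicts $u>s(\xi)$, and proves the claim.

The set $\Omega'$ is invariant under $C$, so $\Omega=\bigcap_{r=0}^{d-1}B^{-r}\Omega'$ is invariant under $B$. By the claim and (\ref{split}), $\chi_\Omega g\in\mathcal Q$ and $\kappa_{\chi_\Omega g}=\chi_\Omega\kappa_f$. As $Y$ shrinks, $\Omega$ increases to a set of full measure, because $t_0<\infty$. Hence $\chi_\Omega g\to f$.
\end{proof}

We can now combine the three cases.

\begin{proposition}\label{band}
For any expansive $B$, every $f\in\mathcal Q$ is a limit of functions $g\in\mathcal Q$ that satisfy $\kappa_g\le\kappa_f$ and vanish outside a compact subset of $\R^n\setminus\Z^n$.
\end{proposition}

\begin{proof}
By Lemmas \ref{irr}, \ref{rat} and \ref{int}, we may assume that $\{f\ne0\}$ is thin. Use operation (a) to keep only those $B$-orbits on which $f$ vanishes outside $ND$. Their union increases to a set of full measure as $N\to\infty$, so we may assume that $f$ vanishes outside $ND$. Next keep only the orbits that miss the balls $k+\delta D$, for $k\in\Z^n$ with $0<|k|\le N+1$. Their union increases to a set of full measure as $\delta\to0$. Finally, use operation (b) to set $f=0$ on $\delta D$.
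\end{proof}

\section{The Smoothing Theorem}
Even when $f$ has compact support, the equations (\ref{off}) may tie together infinitely many of its values. We break them into finite systems. Call two points \emph{linked} if an integer translation or a power of $B$ takes one to the other. The \emph{clusters} of $f$ are the connected components of $\{f\ne0\}$ under this relation. For a compact set $S\subset\R^n\setminus\Z^n$, let $\mathcal T_S$ be the set of integer translations and powers of $B$ that take some point of $S$ into $S$. This set is finite and contains the identity.

We use the theorem of Connes, Feldman and Weiss \cite{CFW} in the following form. If a countable amenable group acts by nonsingular transformations on a standard measure space, then, off an invariant null set, its orbit relation is an increasing union of Borel equivalence relations with finite classes.

\begin{lemma}\label{cluster}
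If $f\in\mathcal Q$ vanishes outside a compact set $S\subset\R^n\setminus\Z^n$, then $f$ is a limit of functions $\chi_\Omega f$, with $B\Omega=\Omega$, all of whose clusters are finite.
\end{lemma}

\begin{proof}
The solvable group $\mathcal G$ is amenable. Let $\mathcal R_\nu$ be finite equivalence relations increasing to its orbit relation. Let $\Omega_\nu$ be the union of those $B$-orbits whose points $\xi$ in $S$ all satisfy $(\xi,\beta\xi)\in\mathcal R_\nu$ for every $\beta\in\mathcal T_S$. This places finitely many conditions on each orbit, so $\Omega_\nu$ increases to a set of full measure. Every cluster of $\chi_{\Omega_\nu}f$ lies in a single class of $\mathcal R_\nu$.
\end{proof}

To obtain the decay, we use functions that belong to every Gevrey class of order greater than 1, and call them simply \emph{Gevrey functions}. They are closed under sums, products, affine changes of variable and composition with real analytic functions. They include cutoff functions equal to 1 on a given compact set and supported in a given neighborhood of it. The inverse Fourier transform of a compactly supported Gevrey function is $O(e^{-|x|^a})$ for every $a<1$. (See \cite[Chapter 1]{Ho} and \cite[Chapter 1]{Ro}.)

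\begin{proposition}\label{smooth}
Every $f\in\mathcal Q$ is a limit of Gevrey functions $g\in\mathcal Q$ with compact support in $\R^n\setminus\Z^n$. If $\kappa_f\le1$, these can be chosen with $\sup\kappa_g<1$.
\end{proposition}

\begin{proof}
By Proposition \ref{band} and Lemma \ref{cluster}, we may assume that $f$ is supported in the interior of a compact set $S\subset\R^n\setminus\Z^n$, and that its clusters are finite sets of generic points. Take the lexicographically first point $\xi$ of each cluster as its base point. The cluster is then $T\xi$ for a unique finite set $T\subset\mathcal G$. Its \emph{pattern} is the pair $(T,v)$, where $v_\gamma=f(\gamma\xi)$ for $\gamma\in T$.

The nonzero terms in any one of the equations (\ref{off}), or in any one sum $\kappa_f(\xi)$, all come from a single cluster. Because the base point is generic, the form of these expressions depends only on $T$. Explicitly, the terms of (\ref{off}) are the products $\langle v_\gamma,v_{\gamma'}\rangle$ for which $\gamma'\gamma^{-1}$ is a nonzero integer translation. Two terms belong to the same equation exactly when their index pairs are $(\gamma,\gamma')$ and $(B^j\gamma,B^j\gamma')$ for some $j$. A pattern may therefore be moved to any other generic base point, and multiplied by a scalar, without disturbing (\ref{off}), provided that different clusters remain disjoint and unlinked.

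There are countably many sets $T$. For each of them, approximate the function $\xi\mapsto v$ uniformly by one that takes countably many values, all of which occur in patterns of $f$. Then keep finitely many level sets, and shrink them to compact sets. With an arbitrarily small error we obtain
$$\sum_{i=1}^p\sum_{\gamma\in T_i}v_{i,\gamma}\,\chi_{\gamma E_i},$$
where the $(T_i,v_i)$ are patterns of $f$, and the $E_i$ are disjoint compact sets of base points of clusters $T_i\xi$.

Let $\beta\in\mathcal T_S$, $\gamma\in T_i$ and $\gamma'\in T_{i'}$. If $\beta\gamma\xi=\gamma'\xi'$ with $\xi\in E_i$ and $\xi'\in E_{i'}$, then $\xi$ and $\xi'$ are base points of the same cluster, so they are equal. Thus
\begin{equation}\label{sep}
\beta\gamma E_i\cap\gamma'E_{i'}=\emptyset\quad\text{unless }i=i'\text{ and }\beta\gamma=\gamma'.
\end{equation}
These are finitely many conditions on compact sets. So they remain true when each $E_i$ is replaced by a small open neighborhood $O_i$, chosen with $\gamma O_i\subset S$ for all $\gamma\in T_i$. It follows that the sets $T_i\xi$, for $1\le i\le p$ and $\xi\in O_i$, are pairwise disjoint and unlinked.

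Choose Gevrey functions $\theta_i$, compactly supported in $O_i$ and close to $\chi_{E_i}$ in $L^2$, with $0\le\theta_i\le1-\epsilon$ for a small $\epsilon>0$. Put
$$g=\sum_{i=1}^p\sum_{\gamma\in T_i}v_{i,\gamma}\;\theta_i\circ\gamma^{-1}.$$
On $T_i\xi$, this function has the values $\theta_i(\xi)v_i$. Hence it satisfies (\ref{off}) at all generic points. If $\kappa_f\le1$, then also $\kappa_g\le(1-\epsilon)^2$.
\end{proof}

It remains to make $\kappa_g$ constant. We do this by adding a piece near the origin, a device familiar from work on the connectivity and closure of sets of frame wavelets \cite{G,HL,Bo2}. This gives our main theorem.

\begin{theorem}\label{main}
Let $A$ be any real expansive $n\times n$ matrix, and let $L\ge1$. Every Parseval wavelet with $L$ generators is a limit of regular Parseval wavelets with $L$ generators. More precisely, for $\Psi\in L^2(\R^n,\mathbb C^L)$ the following are equivalent:
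\begin{enumerate}
\item $\Psi$ is a limit of regular Parseval wavelets;
\item $\Psi$ is a limit of Parseval wavelets;
\item $f=\widehat\Psi$ satisfies Eq.(\ref{off}), and $\kappa_f\le1$ a.e.
\end{enumerate}
The same equivalence holds for tight frame wavelets with arbitrary bounds, if the condition $\kappa_f\le1$ is omitted.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). That (2) implies (3) follows from Theorem \ref{char}, the fact that $\mathcal Q$ is closed, and Fatou's lemma.

Suppose that $f\in\mathcal Q$, and take $g$ close to $f$ as in Proposition \ref{smooth}. On $\R^n\setminus\{0\}$ the sum $\kappa_g$ is locally finite, so it is a bounded, $B$-invariant Gevrey function. Choose $c>\sup\kappa_g$, taking $c=1$ if $\kappa_f\le1$. Let $w_0\geq0$ be a Gevrey function with compact support in $\R^n\setminus\{0\}$ that is positive at some point of every nonzero $B$-orbit. Then $w=w_0/\sqrt{\kappa_{w_0}}$ has $\kappa_w=1$. Define
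$$g_J(\xi)=g(\xi)+\sqrt{c-\kappa_g(\xi)}\;w(B^J\xi)\,(1,0,\dots,0).$$
The function $g$ vanishes on $\Z^n+\delta D$ for some $0<\delta<\frac12$. For large $J$ the added term is supported in $\delta D$, so $g_J\in\mathcal Q$ by operation (b). The two terms have disjoint supports, and hence
$$\kappa_{g_J}=\kappa_g+(c-\kappa_g)\kappa_w=c.$$
By Theorem \ref{char}, $g_J$ is the Fourier transform of a tight frame wavelet with bound $c$. This wavelet is regular, since $g_J$ is a Gevrey function with compact support in $\R^n\setminus\{0\}$. Finally, $\|g_J-g\|^2\le c\,b^{-J}\|w\|^2\to0$.
\end{proof}

\begin{remark}
The approximating wavelets recover the multiplicity function of an orthonormal limit. Let $A$ have integer entries, let $\Psi$ be orthonormal, and let $\Psi_\nu\to\Psi$ be Parseval wavelets. Along any subsequence whose Fourier transforms converge a.e., we have $\liminf m_\nu\ge m$ a.e. Equality holds in (\ref{mult}) for orthonormal wavelets (see \cite{BR2}), so $\int m_\nu\le\int m$. It follows that $m_\nu\to m$ in $L^1$, and thus that $m_\nu=m$ outside a set whose measure tends to 0.
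\end{remark}

\begin{remark}
Journ\'e's wavelet shows that Theorem \ref{main} is sharp in two respects. It is a limit of regular Parseval wavelets. By Theorem \ref{compact}, these cannot be chosen to decay exponentially. By the preceding remark they are eventually non-MRA, so by Auscher's theorem \cite{Au} they cannot be chosen orthonormal.
\end{remark}

\end{document}
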